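\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\Ob{\overline{\Omega}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{Entire bistable solutions in cylinder-like domains:\\ a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Pauthier \cite{P}: in a domain that converges exponentially
to a straight cylinder at one end, a bistable reaction-diffusion equation has exactly one entire
solution that arrives from that end as a planar wave. The original proof uses a spectral
decomposition and a bootstrap in H\"older norms. Here one explicit pair of barriers and the weak
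maximum principle suffice. The argument extends to integrable rates of convergence, and it gives
existence and uniqueness for the one-dimensional model of \cite{P}.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is about entire solutions, that is, solutions defined for all real times, of the Neumann
problem
\begin{equation}\label{pb}
\begin{cases}
\partial_t u-\Delta u=f(u), & t\in\R,\ (x,y)\in\Omega,\\
\partial_\nu u=0, & t\in\R,\ (x,y)\in\partial\Omega.
\end{cases}
\end{equation}
Here $x\in\R$, $y\in\R^N$, and $\Omega=\{(x,y):y\in\omega(x)\}$ is a smooth domain with bounded
non-empty sections $\omega(x)$. Its outward unit normal is $\nu=(\nu_x,\nu_y)$. The non-linearity
$f\in C^3([0,1])$ is bistable and favours the state $1$: for some $\theta\in(0,1)$,
\begin{equation}\label{hypf}
\begin{gathered}
f(0)=f(\theta)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\\
f<0\text{ on }(0,\theta),\qquad f>0\text{ on }(\theta,1),\qquad \int_0^1f>0.
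\end{gathered}
\end{equation}
Solutions are classical and take their values in $[0,1]$. By \cite{FM}, there is a unique pair
$(c,\vp)$ such that
\begin{equation}\label{wave}
\vp''+c\vp'+f(\vp)=0,\qquad \vp(-\infty)=1,\quad \vp(0)=\theta,\quad \vp(+\infty)=0.
\end{equation}
Moreover $c>0$, and $\vp'$ is negative and bounded.

\paragraph{Motivations}
Berestycki, Bouhours and Chapuisat \cite{BBC} studied whether a wave coming from $x=-\infty$ crosses
a change of section or is blocked by it. To pose the question, one needs an entire solution that
looks like $\vp(x-ct)$ in the distant past. They obtained it when $\Omega\cap\{x<0\}$ is a straight
half-cylinder, and Pauthier \cite{P} obtained it when $\Omega$ is only asymptotically straight. The
difficulty of the second case is that the wave violates the boundary condition even at the place
where the front is. We show that comparison arguments can deal with this directly.

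\paragraph{The domain}
Our hypotheses are those of \cite{P}. Let $\Omega^\infty=\R\times\omega^\infty$, where
$\omega^\infty\subset\R^N$ is a bounded domain with smooth boundary (class $C^{2,\delta}$ for some
$\delta\in(0,1)$ is enough). There is a $C^3$ diffeomorphism
\begin{equation}\label{hyp1}
\vec\Phi:\Ob\longrightarrow\overline{\Omega^\infty},\qquad \vec\Phi(x,y)=(x,\Phi(x,y)),
\end{equation}
and the derivatives of orders one to three of $\vec\Phi$ and $\vec\Phi^{-1}$ are bounded. In
particular $\Omega$ is uniformly of class $C^{2,\delta}$. For some $C,\kappa>0$,
\begin{equation}\label{hyp2}
\|\vec\Phi-\mathrm{Id}\|_{C^2(\Omega\cap\{x<X\})}\le C\min(e^{\kappa X},1)
\qquad\text{for all }X\in\R.
\end{equation}
This condition persists when $\kappa$ is decreased, so we always assume $0<\kappa\le c$.

\paragraph{Results and organisation of the paper}
The following statement is the main theorem of \cite{P}, to which we have added monotonicity and an
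explicit rate.

\begin{theorem}\label{main}
Assume \eqref{hypf}, \eqref{hyp1} and \eqref{hyp2}. Then \eqref{pb} has exactly one entire solution
$u_\infty$ such that
\begin{equation}\label{conv}
\sup_{(x,y)\in\Omega}|u_\infty(t,x,y)-\vp(x-ct)|\longrightarrow0\qquad\text{as }t\to-\infty.
\end{equation}
It is non-decreasing in $t$, and the supremum in \eqref{conv} is $O(e^{\kappa ct})$.
\end{theorem}

The idea is as follows. In the original variables the wave solves the equation exactly, and its only
defect is the boundary flux $\nu_x\vp'(x-ct)$. The first factor is $O(e^{\kappa x})$ and the second
is $O(e^{-\kappa(x-ct)})$. Hence the flux is $O(e^{\kappa ct})$ \emph{on the whole boundary}: behind
the front, at the front and ahead of it. One fixed bounded function, multiplied by $e^{\kappa ct}$,
absorbs this flux, and a small shift of the wave compensates for the error created inside $\Omega$.

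The same idea applies to the one-dimensional model
\begin{equation}\label{pb1}
\partial_tu-\partial_{xx}u=(1+g(x))f(u),\qquad t\in\R,\ x\in\R,
\end{equation}
where we take $g$ locally H\"older continuous, so that solutions are classical.

\begin{theorem}\label{oned}
Assume \eqref{hypf}, $g\ge-1$, and $|g(x)|\le C\min(e^{\kappa x},1)$ for some $C,\kappa>0$. Then
\eqref{pb1} has exactly one entire solution $u_\infty$ such that
$\|u_\infty(t,\cdot)-\vp(\cdot-ct)\|_\infty\to0$ as $t\to-\infty$.
\end{theorem}

In \cite[Theorem 2]{P}, existence is proved for $g>-\rho_1/\|f'\|_\infty$, where $\rho_1$ is the
spectral gap in the uniform norm of the linearisation about the wave, and uniqueness is left open.
That condition implies ours, because $f'(0)$ belongs to the spectrum and so $\rho_1\le|f'(0)|$.

The introduction ends with the standard facts that we need. Section~\ref{secmain} proves
Theorem~\ref{main}, and Section~\ref{seconed} gives the changes needed for Theorem~\ref{oned}.
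Slower rates of convergence are treated in the final remarks. No result of \cite{P} is used.

\paragraph{Bibliographical remarks}
The only earlier proof of Theorem~\ref{main} that we know is the original one. It transports the
equation to $\Omega^\infty$, splits the solution along the kernel and the range of the linearised
operator, and controls the tail by a travelling super-solution. It then closes a bootstrap in
H\"older norms with the spectral gap and Duhamel's formula. Uniqueness is deduced from a lower bound
on $\partial_tu_\infty$ and from \cite[Section 3]{BHM1}. None of these steps is needed below.

Comparison methods are usual in neighbouring problems: obstacles \cite{BHM1,BHM2}, exactly straight
branches \cite{BBC,GHS}, and transitions between two non-linearities \cite{E}. Guo \cite{G} allows
curved branches, but assumes that each extended branch already carries a front, and refers to
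\cite{P} for asymptotically straight cylinders.

Our tools come from this literature. Barriers made of a shifted wave and a small additive term are
due to Fife and McLeod \cite{FM}. They are used near $t=-\infty$ by Hamel \cite{H} and, outside a
compact obstacle, by Guo and Monobe \cite{GM}, whose construction is the closest to ours. The
boundary corrector, a function with positive normal derivative plus a large constant, is found in
\cite{BHM1,G,YS} and in the tail estimate of \cite{P}. The uniqueness argument by a shift in time is
that of Berestycki, Hamel and Matano \cite[Section 5.2]{BHM2}; we give it in full. What we add is
the observation that the uniform bound on the flux lets these tools work along the entire unbounded
boundary, which makes the perturbation theory unnecessary.

\paragraph{Some preliminary material}
The letter $C$ denotes positive constants that depend only on the data. We extend $f$ to $\R$ by its
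tangent lines at $0$ and $1$, and set $L=\sup_\R|f'|$.

\subparagraph{The wave}
The derivative $(e^{c\xi}\vp')'=-e^{c\xi}f(\vp)$ has the sign of $\xi$, so $e^{c\xi}|\vp'(\xi)|$ is
largest at $\xi=0$. Since $\vp'$ is bounded and $\kappa\le c$,
\begin{equation}\label{decay}
|\vp'(\xi)|\le C\min(1,e^{-c\xi})\le Ce^{-\kappa\xi}\qquad\text{for all }\xi\in\R.
\end{equation}
Fix $\beta,\eta>0$ such that $f'\le-\beta$ on $(-\infty,2\eta]\cup[1-2\eta,+\infty)$. Then fix $R>0$
such that $\vp(R)\le\eta$ and $\vp(-R)\ge1-\eta$. Thus
\begin{equation}\label{stable}
f'(s)\le-\beta\qquad\text{if }|s-\vp(\xi)|\le\eta\text{ and }|\xi|\ge R.
\end{equation}
With $\Lambda=(L+\beta)/\min_{[-R,R]}|\vp'|$, it follows that for every $\xi\in\R$,
\begin{equation}\label{key}
f'(s)+\beta\le\Lambda|\vp'(\xi)|\qquad\text{if }|s-\vp(\xi)|\le\eta.
\end{equation}

\subparagraph{Parabolic theory}
We use two classical facts about uniformly $C^{2,\delta}$ domains \cite{LSU,L}. First, the Cauchy
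problem for \eqref{pb}, with a uniformly continuous datum $0\le u(t_0,\cdot)\le1$, has a unique
solution $0\le u\le1$, continuous for $t\ge t_0$ and classical for $t>t_0$. Second, the norm of this
solution in $C^{1+\delta/2,2+\delta}([t_0+1,+\infty)\times\Ob)$ is bounded in terms of $f$ and
$\Omega$ only. We also use the weak maximum principle, in the following form, where
$w_+=\max(w,0)$. Its usual proof is recalled in Section~\ref{secgeom}.

\begin{lem}\label{mp}
Let $w$ be bounded and continuous on $[t_0,t_1]\times\Ob$, and of class $C^{1,2}$ on
$(t_0,t_1]\times\Ob$. Let $a\ge0$. Suppose that, for $t>t_0$, we have $\partial_\nu w\le0$ on
$\partial\Omega$ and $\partial_tw-\Delta w\le aw$ wherever $w>0$. Then
\[
\sup_\Omega w_+(t_1,\cdot)\le e^{a(t_1-t_0)}\sup_\Omega w_+(t_0,\cdot).
\]
\end{lem}

With $a=L$, this is the comparison principle: a bounded sub-solution that starts below a bounded
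super-solution stays below it.

\section{Cylinder-like domains: proof of Theorem \ref{main}}\label{secmain}

Existence rests on an estimate for the Cauchy problem that does not depend on the initial time.

\begin{prop}\label{estimate}
There are $T\in\R$ and $C>0$ such that, for every $t_0<T$, the solution $u$ of the Cauchy problem for
\eqref{pb} with $u(t_0,x,y)=\vp(x-ct_0)$ satisfies
\[
|u(t,x,y)-\vp(x-ct)|\le Ce^{\kappa ct}\qquad\text{on }[t_0,T]\times\Ob.
\]
\end{prop}

\subsection{Proof of Theorem \ref{main} from Proposition \ref{estimate}}\label{secthm}

\paragraph{Existence}
Let $u_n$ be the solution of Proposition~\ref{estimate} with $t_0=-n$. By the H\"older bound above
and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{1,2}_{\rm loc}(\R\times\Ob)$ to an
entire solution $u_\infty$. It satisfies $|u_\infty-\vp(x-ct)|\le Ce^{\kappa ct}$ for all $t\le T$,
which gives \eqref{conv} and the rate.

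\paragraph{Uniqueness and monotonicity}
Let $u$ and $v$ be entire solutions that satisfy \eqref{conv}. Fix $h>0$, and write
$u^h(t,\cdot)=u(t+h,\cdot)$, $w=v-u^h$ and $\xi=x-ct$. There is a function $\e(t)\ge0$, tending to
$0$ as $t\to-\infty$, such that
\[
v\le\vp(\xi)+\e(t),\qquad u^h\ge\vp(\xi-ch)-\e(t)\ge\vp(\xi)-\e(t).
\]
In particular $w\le2\e(t)$. As $\vp$ is strictly decreasing, we can choose $\tau$ such that
\[
\e(t)\le\eta\quad\text{and}\quad
2\e(t)\le\min_{|\xi|\le R}\big(\vp(\xi-ch)-\vp(\xi)\big)\qquad\text{for }t\le\tau.
\]
Consider a point where $t\le\tau$ and $w>0$. The second condition forces $|\xi|>R$, and the first
gives
\[
\vp(\xi)-\eta\le u^h<v\le\vp(\xi)+\eta.
\]
By \eqref{stable}, $\partial_tw-\Delta w=f(v)-f(u^h)\le0$ at that point. Since $\partial_\nu w=0$,
Lemma~\ref{mp} with $a=0$ yields $w(t,\cdot)\le2\e(t_0)$ whenever $t_0<t\le\tau$.

Letting $t_0\to-\infty$, we get $v\le u^h$ for $t\le\tau$, and then for all $t$ by comparison.
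Letting $h\to0$ gives $v\le u$, and $v=u$ by symmetry. The inequality $u\le u^h$ is the monotonicity
in time.\qed

\subsection{A preliminary result: the boundary corrector}\label{secgeom}

\begin{lem}\label{geom}
We have $|\nu_x|\le Ce^{\kappa x}$ on $\partial\Omega$. Moreover, there is a bounded function
$\psi\in C^2(\Ob)$ such that
\[
\psi>0\ \text{ and }\ \Delta\psi\le\beta\psi\ \text{ in }\Ob,\qquad
\partial_\nu\psi\ge1\ \text{ on }\partial\Omega.
\]
\end{lem}

\begin{proof}
Take $\rho\in C^2(\overline{\omega^\infty})$, negative in $\omega^\infty$ and equal to
$-\mathrm{dist}(\cdot,\partial\omega^\infty)$ near the boundary \cite[Section 14.6]{GT}. The function
$\sigma=\rho\circ\Phi$ is bounded in $C^2(\Ob)$, negative in $\Omega$ and zero on $\partial\Omega$.
Since $|\nabla\rho|=1$ on $\partial\omega^\infty$ and $D\vec\Phi^{-1}$ is bounded, the chain rule
gives $|\nabla\sigma|\ge m$ on $\partial\Omega$ for some $m>0$. Hence
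$\nu=\nabla\sigma/|\nabla\sigma|$, and by \eqref{hyp2},
\[
|\nu_x|\le|\partial_x\Phi|/m\le Ce^{\kappa x},\qquad \partial_\nu\sigma=|\nabla\sigma|\ge m.
\]
It remains to take $\psi=B+\sigma/m$ with a large constant $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mp}]
Replacing $w$ by $e^{-a(t-t_0)}w-\sup w_+(t_0,\cdot)$, we may assume that $a=0$ and
$w(t_0,\cdot)\le0$. For $k$ large, the positive function $P=\sqrt{1+x^2}+2\psi+k(t-t_0)$ satisfies
$\partial_tP-\Delta P>0$ and $\partial_\nu P>0$. Let $\mu>0$. If $z=w-\mu P$ were positive somewhere,
it would attain a positive maximum at some time $t>t_0$, because $P\to+\infty$ as $|x|\to\infty$.
This cannot happen on $\partial\Omega$, where $\partial_\nu z<0$. It cannot happen in $\Omega$
either, since $z>0$ implies $w>0$ and hence $\partial_tz-\Delta z<0$. So $w\le\mu P$, and we let
$\mu\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{estimate}: two barriers}\label{secbar}

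Multiply the bound on $\nu_x$ in Lemma~\ref{geom} by \eqref{decay}. We find $A>0$ such that
$q(t)=Ae^{\kappa ct}$ satisfies
\begin{equation}\label{flux}
|\nu_x(x,y)\,\vp'(\xi)|\le q(t)\qquad
\text{if }(x,y)\in\partial\Omega\text{ and }|\xi-(x-ct)|\le1.
\end{equation}
Set $Q(t)=\int_{-\infty}^tq$ and $K=\Lambda\|\psi\|_\infty$. Choose $T$ such that $KQ(T)\le1$ and
$q(T)\|\psi\|_\infty\le\eta$. For $t\le T$, define
\begin{equation}\label{barriers}
u^\pm(t,x,y)=\vp(\xi^\pm)\pm q(t)\psi(x,y),\qquad \xi^\pm=x-ct\mp KQ(t).
\end{equation}

On $\partial\Omega$, Lemma~\ref{geom} and \eqref{flux} give
\[
\pm\partial_\nu u^\pm=q\,\partial_\nu\psi\pm\nu_x\vp'(\xi^\pm)\ge0.
\]
In $\Omega$, the mean value theorem gives $f(u^\pm)=f(\vp(\xi^\pm))\pm q\psi f'(s^\pm)$, where
$|s^\pm-\vp(\xi^\pm)|\le\eta$. Using \eqref{wave}, then $q'\ge0$ and $\Delta\psi\le\beta\psi$, and
finally \eqref{key}, we obtain
\begin{align*}
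\pm\big(\partial_tu^\pm-\Delta u^\pm-f(u^\pm)\big)
&=q'\psi+q\big(K|\vp'(\xi^\pm)|-\Delta\psi-f'(s^\pm)\psi\big)\\
&\ge q\big(K|\vp'(\xi^\pm)|-(\beta+f'(s^\pm))\psi\big)\\
&\ge q\,|\vp'(\xi^\pm)|\,(K-\Lambda\psi)\ \ge\ 0.
\end{align*}
Thus $u^+$ is a super-solution and $u^-$ is a sub-solution for $t\le T$.

Since $\vp$ is decreasing, $u^-\le\vp(x-ct)\le u^+$. In particular $u^-\le u\le u^+$ at time $t_0$,
and therefore on $[t_0,T]\times\Ob$ by comparison. On this set,
\[
|u-\vp(x-ct)|\le K\|\vp'\|_\infty Q(t)+\|\psi\|_\infty\,q(t)=Ce^{\kappa ct}.
\]
Neither $T$ nor $C$ depends on $t_0$. This proves Proposition~\ref{estimate}, and with it
Theorem~\ref{main}.\qed

\section{The one-dimensional model: proof of Theorem \ref{oned}}\label{seconed}

Again we may assume $\kappa\le c$. The defect of the wave is now the interior term $gf(\vp)$.
Integrating \eqref{decay} gives $|f(\vp(\xi))|\le L\vp(\xi)\le Ce^{-\kappa\xi}$. So, for $A$ large,
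$q(t)=Ae^{\kappa ct}$ satisfies
\[
|g(x)f(\vp(\xi))|\le q'(t)\qquad\text{if }|\xi-(x-ct)|\le1.
\]
Take $\psi=1$ and $K=\Lambda\|1+g\|_\infty$, and define $Q$, $T$, $u^\pm$ and $s^\pm$ as in
Section~\ref{secbar}. For $t\le T$, by \eqref{key} and $1+g\ge0$,
\begin{multline*}
\pm\big(\partial_tu^\pm-\partial_{xx}u^\pm-(1+g)f(u^\pm)\big)\\
=\big(q'\mp gf(\vp(\xi^\pm))\big)+q\big(K|\vp'(\xi^\pm)|-(1+g)f'(s^\pm)\big)\ge0.
\end{multline*}
Lemma~\ref{mp} holds on $\R$, with the same proof and no boundary condition. Hence
Proposition~\ref{estimate} holds for \eqref{pb1}, and existence follows as in Section~\ref{secthm},
by interior parabolic estimates. The uniqueness proof is unchanged, because $f(v)-f(u^h)\le0$
implies $(1+g)(f(v)-f(u^h))\le0$.\qed

\section*{Remarks and questions}
\begin{itemize}
\item It is suggested in \cite{P} that the exponential rate is not optimal, and this is correct.
Replace the right-hand side of \eqref{hyp2} by $\ell(X)$, where $\ell$ is positive, continuous,
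bounded, non-decreasing and integrable at $-\infty$. For instance, $\ell(X)$ may decay like
$|X|^{-p}$ with $p>1$. Then Theorem~\ref{main} still holds, with $O(q+Q)$ in place of
$O(e^{\kappa ct})$, where
\[
q(t)=A\int_0^\infty\ell(ct+r)e^{-cr}\,dr,\qquad Q(t)=\int_{-\infty}^tq.
\]
Indeed, $q$ is positive, $C^1$ and non-decreasing. It is integrable at $-\infty$ by Fubini's theorem,
so $q$ and $Q$ tend to $0$ there. The proof of Lemma~\ref{geom} now gives $|\nu_x|\le C\ell(x)$. If
$|\xi-(x-ct)|\le1$ and $b=(x-ct)_+$, the first inequality of \eqref{decay} yields
\[
|\nu_x\vp'(\xi)|\le C\ell(ct+b)e^{-cb}\le Cc\int_b^\infty\ell(ct+r)e^{-cr}\,dr,
\]
so \eqref{flux} holds for $A$ large. The barriers \eqref{barriers} require no other property of $q$.

\item Of the whole $C^2$ norm in \eqref{hyp2}, only $\partial_x\Phi$ is used, and only to bound
$\nu_x$. The uniqueness proof uses no convergence of the domain.

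\item The barriers ignore the sign of $\nu_x$. We do not know how far the integrability condition
can be weakened when the boundary oscillates, so that its effects on the position of the front
partly cancel.
\end{itemize}

\end{document}
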